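\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kr}{K_{\rm rad}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title[Embedded eigenvalues and optimal curvature decay]{Noncompact complete Riemannian manifolds with prescribed embedded eigenvalues and optimal curvature decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the countable sets that can be embedded as eigenvalues of the Laplacian on an asymptotically hyperbolic manifold with $|\Kr+1|\le a/r$. They are exactly the sets lying below an explicit threshold. In particular, this decay allows eigenvalues dense in an interval. We also find the exact curvature decay at which every countable set can be embedded, for asymptotically hyperbolic manifolds and for rotationally symmetric asymptotically flat ones.
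\end{abstract}
\maketitle

\section{Introduction and main results}

Let $(M_n,g)$ be a connected, noncompact, complete Riemannian manifold of dimension $n\ge2$, let $\Delta$ be its self-adjoint Laplacian, and put $d=n-1$. We consider ends of the form $([r_0,\infty)\times\Sigma,\,dr^2+g_r)$ with $\Sigma$ compact. The radial curvature $\Kr$ is the sectional curvature of the planes containing $\partial_r$. We call the end \emph{expanding} if $\nabla dr\ge0$ on a sequence of level sets $\{r=r_i\}$ with $r_i\to\infty$. It is asymptotically hyperbolic if $\Kr\to-1$ and asymptotically flat if $\Kr\to0$. Other negative limits reduce to $-1$ by scaling.

Jitomirskaya and Liu \cite{JL} proved that in both cases any finite set can be embedded in the absolutely continuous spectrum by a curvature perturbation of size $O(1/r)$. For a countable set they need a perturbation of size $C(r)$ with $rC(r)\to\infty$. Here we ask exactly which sets a given curvature bound allows.

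For $a>0$, let $\Lambda(a)$ be the unique solution $\Lambda>d^2/4$ of
\[
\Big(\Lambda-\frac{d^2}4\Big)\Big(\Lambda-\frac{d^2}4+1\Big)=\frac{d^2a^2}{\pi^2}\,\Lambda .
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge2$ and $a>0$.
\begin{enumerate}
\item For every countable $A\subset(d^2/4,\Lambda(a))$ there is a complete metric on $\R^n$, with a pole and an expanding end, such that $|\Kr+1|\le a/r$ for all $r>0$ and
\begin{equation}\label{spec}
\sigma_{\rm ess}(-\Delta)=\sigma_{\rm ac}(-\Delta)=[d^2/4,\infty),\qquad A\subset\sigma_{\rm p}(-\Delta).
\end{equation}
\item If $M_n$ has an expanding end on which $|\Kr+1|\le a/r$ for large $r$, then $-\Delta$ has no eigenvalue in $[\Lambda(a),\infty)$.
\end{enumerate}
\end{theorem}

Given a positive function $C$, we call $A\subset(d^2/4,\infty)$ \emph{$C$-embeddable} if \eqref{spec} holds on some $M_n$ that has an expanding end with $|\Kr+1|\le C(r)$ for large $r$.

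\begin{corollary}
A countable set $A\subset(d^2/4,\infty)$ is $(a/r)$-embeddable for some $a$ if and only if it is bounded. For every $a>0$, the bound $|\Kr+1|\le a/r$ allows embedded eigenvalues that are dense in an interval.
\end{corollary}

For arbitrary countable sets we have the following two criteria.

\begin{theorem}\label{allhyp}
Let $C\in L^2(1,\infty)$ be positive and nonincreasing. Every countable subset of $(d^2/4,\infty)$ is $C$-embeddable if and only if
\begin{equation}\label{crit}
\lim_{r\to\infty}\frac1{\log r}\int_1^rC(s)\,ds=\infty .
\end{equation}
\end{theorem}

\begin{theorem}\label{flat}
Let $C$ be positive and nonincreasing on $[1,\infty)$. The following are equivalent.
\begin{enumerate}
\item For every countable $A\subset(0,\infty)$ there is a rotationally symmetric manifold $(\R^n,dr^2+f(r)^2g_{S^d})$ with $|\Kr|\le C(r)$ for large $r$, $\sigma_{\rm ac}(-\Delta)=[0,\infty)$ and $A\subset\sigma_{\rm p}(-\Delta)$.
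\item $\displaystyle\sup_{R\ge1}\int_R^{e^R}rC(r)\,dr=\infty$.
\end{enumerate}
\end{theorem}

{\bf Remark.}
\begin{enumerate}
\item It was conjectured in \cite{JL} that, for monotone $C$, all countable sets are embeddable precisely when $rC(r)\to\infty$. The missing step named there is an upper bound on the eigenvalues when $rC(r)$ is bounded. Theorem \ref{main}(2) gives the optimal bound. The criterion itself has to be corrected to \eqref{crit}. Indeed, let $r_i=2^{2^i}$ and $C=r_i^{-2/3}$ on $(r_{i-1},r_i]$. Then \eqref{crit} holds, while $\liminf rC(r)=0$.
\item Some form of expansion is needed in Theorem \ref{main}(2), since a rotationally symmetric cusp of curvature $-1$ produces arbitrarily large eigenvalues. Our hypothesis follows from the one used in \cite{Ku,Liu}, namely $\nabla dr\ge0$ on one level set and $\Kr\le0$ beyond it.
\item Theorem \ref{flat} applies to $C(r)=r^{-2}/\log(1+r)$, which gains more than a full power of $r$ over \cite{JL}. In particular, $\Kr=o(1/r)$ does not exclude positive eigenvalues, as was conjectured there. The ends in Theorem \ref{flat} are not expanding, and we do not decide that conjecture for expanding ends.
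\item As in the construction of \cite{JL}, we do not treat the bottom of the essential spectrum.
\end{enumerate}

We now recall the earlier results. Kumura \cite{Ku} showed that $\Kr+1=o(1/r)$ excludes embedded eigenvalues and that $O(1/r)$ does not. Under $|\Kr+1|\le a/r$, upper bounds on the eigenvalues were obtained by Kumura \cite{Ku} and improved by Liu \cite{Liu}. They require $(n-1)a<2$ and become infinite as $(n-1)a\to2$. For flat ends with quadratic curvature decay, see \cite{Ku2}. Embedded singular continuous spectrum is constructed in \cite{JL2}.

For half-line Schr\"odinger operators with $|V(x)|\le a/x$, Atkinson and Everitt \cite{AE} found the sharp bound $4a^2/\pi^2$ on positive eigenvalues. The discrete analogue was recently completed in \cite{CLL}. When $n=3$, our threshold is $\Lambda(a)=1+4a^2/\pi^2$. On the half-line, however, the sum of the positive eigenvalues is at most $a^2/2$, by a theorem of Kiselev, Last and Simon \cite{KLS}. This is why the dense point spectra of Naboko \cite{Na} and Simon \cite{Si} need slower decay. Theorem \ref{main}(1) shows that there is no such restriction on manifolds.

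The metrics in Theorem \ref{main}(1) are not rotationally symmetric. Far out in a hyperbolic end the rays almost decouple, so different rays can carry Wigner--von Neumann potentials tuned to different energies. The difficulty is that each eigenfunction must then be small on the rays used by the others. We arrange this by adding waves of very high angular frequency, which are negligible at smaller radii. Their amplitudes form a martingale that moves the eigenfunctions onto disjoint sets of rays at a bounded cost in norm. Correction by high frequency terms is an idea from the work of Wolff \cite{Wo} and Bourgain--Wolff \cite{BW} on harmonic gradients. The use of piecewise Wigner--von Neumann potentials, with eigenvalues added one at a time, comes from \cite{JL}.

Theorem \ref{main}(2) is proved by Kato's energy method \cite{Ka}, as in \cite{Ku,Liu}. We add terms to the energy that carry out the averaging of \cite{AE} on each ray. One further term makes angular derivatives of the curvature unnecessary. Theorem \ref{flat} uses high barriers, in the spirit of \cite{SS}.

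\section{Preparation}

We always write $\lambda=d^2/4+k^2$ with $k>0$, except in Section \ref{secflat}, and we set
\[
\gamma=\gamma(\lambda)=\frac d{\pi k}\sqrt{\frac{\lambda}{1+k^2}} .
\]
This function decreases strictly from $\infty$ to $0$, and $a\gamma(\Lambda(a))=1$.

On an end, a prime denotes $\partial_r$, $S=\nabla dr$ is the shape operator, and $h=\operatorname{tr}S$. We write $\nabla$ for the gradient on the level sets and $L=-\Delta_{g_r}$. Norms, inner products and integrals with no indicated domain are taken over a level set. With $D=\partial_r+h/2$ we have $\langle u,v\rangle'=\langle Du,v\rangle+\langle u,Dv\rangle$ and
\begin{equation}\label{D2}
\Delta+\lambda=D^2+k^2-V-L,\qquad V=\frac{h'}2+\frac{h^2-d^2}4 .
\end{equation}
For real $u$, the angular energy $Q=\|\nabla u\|^2$ satisfies
\begin{equation}\label{Qp}
Q'=2\langle u',Lu\rangle+\int\big(h|\nabla u|^2-2S(\nabla u,\nabla u)\big).
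\end{equation}

Our examples have the form
\[
g_\phi=dr^2+f^2g_{S^d},\qquad f=e^{\phi(r,\omega)}\sinh r .
\]
For these metrics $S=(\coth r+\phi')I$, and
\begin{align}
\Kr+1&=-\phi''-2\phi'\coth r-\phi'^2,\label{curv}\\
V&=\frac d2(\phi''+d\phi'\coth r)+\frac{d^2}4\phi'^2+\frac{d(d-2)}{4\sinh^2r}.\label{pot}
\end{align}
Let $x\in[0,\pi]$ be the distance on $S^d$ from a fixed point, and call functions of $(r,x)$ \emph{zonal}. Let $\nabla_0$ be the covariant derivative of $S^d$. Fix $a>0$ and a large $R_0=R_0(a,d)$. A smooth zonal $\phi$ is \emph{admissible} if it vanishes for $r\le R_0$ and
\begin{gather}
|\Kr+1|\le a/r,\qquad|\phi|\le1,\qquad|\phi'|+|\phi''|\le3a/r,\label{ad1}\\
|\nabla_0^j\partial_r^i\phi|\le e^{jr/4}\qquad(i=0,1,2,\quad j=1,2).\label{ad2}
\end{gather}
Then $S\ge3/4$, so the end is expanding.

The substitution $w=f^{d/2}u$ is unitary onto $L^2(dr\,d\omega)$. It turns $-\Delta-\lambda$ into $-\partial_r^2-k^2+V+\cL$, where $\cL=f^{d/2}Lf^{-d/2}\ge0$. Dropping $\cL$ gives the \emph{ray equation} $w''+k^2w=Vw$. For real $w$ we put $z=e^{-ikr}(w'+ikw)$, and the ray equation becomes
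\begin{equation}\label{zeq}
z'=\frac V{2ik}\big(z-e^{-2ikr}\bar z\big).
\end{equation}

\begin{lemma}\label{ray}
Let $\phi$ be admissible and $\rho\ge R_0$. Suppose that $w$ solves the ray equation for $r\ge\rho$, and that $|\nabla_0^jw|+|\nabla_0^jw'|\le Be^{j\rho/4}$ at $r=\rho$ for $j=0,1,2$. Then $|\cL w|\le cBe^{-r}$, with $c=c(k,a,d)$. For the initial data $(1,ik)$, the same bound holds for $\cL\partial_kw$, locally uniformly in $k>0$.
\end{lemma}

\begin{proof}
Since $|V|\le c/r$, transfer matrices between radii in $[\rho,r]$ have norm at most $cr^c$. Also $|\nabla_0^jV|\le ce^{jr/4}$. Differentiating the equation and varying constants, we get $|\nabla_0^jw|\le cBr^ce^{jr/4}$, and likewise for $\partial_kw$. Finally, \eqref{ad2} gives $|\cL w|\le ce^{-2r}(|\nabla_0^2w|+e^{r/4}|\nabla_0w|+e^{r/2}|w|)$.
\end{proof}

Fix $a'<a$, a finite symmetric set $\Omega\subset\R\setminus\{0\}$, and $\chi\in C_0^\infty(1,T)$ with $0\le\chi\le1$. Let $\kappa(r)=\sum_{\nu\in\Omega}\hat\kappa(\nu)e^{i\nu r}$ be real with $|\kappa|\le a'$. Let $\varphi$ be the trigonometric polynomial with frequencies in $\Omega$ that solves $\varphi''+2\varphi'=\kappa$. We call
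\[
\phi(r)=\chi(r/\rho)\,\varphi(r)/r
\]
the \emph{pulse} with profile $\kappa$ on $[\rho,T\rho]$. Put $\sigma=\int\chi(s)\,ds/s$ and
\begin{equation}\label{alpha}
\alpha_k(\kappa)=\frac{id(d+2ik)}{8k(1+ik)}\,\hat\kappa(2k),\qquad\text{so that}\quad|\alpha_k(\kappa)|=\frac\pi4\gamma\,|\hat\kappa(2k)| .
\end{equation}
For $\alpha\in\mathbb C$, let $\mathsf E_\alpha z=z\cosh|\alpha|+\frac\alpha{|\alpha|}\bar z\sinh|\alpha|$. This is the time one map of $\dot z=\alpha\bar z$.

\begin{lemma}\label{pulse}
For large $\rho$ a pulse satisfies \eqref{ad1}. Uniformly in $\kappa$, the solutions of \eqref{zeq} satisfy
\[
z(T\rho)=\mathsf E_{\sigma\alpha_k(\kappa)}z(\rho)+O(\rho^{-1})|z(\rho)| .
\]
Moreover, for $\rho\le r_1\le r_2\le T\rho$ and $\nu\in\R\setminus\Omega$,
\begin{equation}\label{osc}
\int_{r_1}^{r_2}Ve^{i\nu r}dr=O(\rho^{-1})\big(1+\operatorname{dist}(\nu,\Omega)^{-1}\big).
\end{equation}
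\end{lemma}

\begin{proof}
We have $\varphi'(r)=\int_0^\infty e^{-2s}\kappa(r-s)\,ds$, so $|\varphi'|\le a'/2$ and $|\varphi''|\le2a'$. By \eqref{curv} and \eqref{pot}, up to errors $O(\rho^{-2})$,
\[
\Kr+1=-\frac{\chi(r/\rho)}r\,\kappa,\qquad V=\frac{\chi(r/\rho)}r\sum_{\nu\in\Omega}\frac d2\,\frac{d+i\nu}{2+i\nu}\,\hat\kappa(\nu)e^{i\nu r}.
\]
This gives \eqref{ad1}, and \eqref{osc} follows by integration by parts. Write \eqref{zeq} as $z'=\mathcal Az$, and let $\mathcal A_0z=r^{-1}\chi(r/\rho)\alpha_k(\kappa)\bar z$ be its nonoscillating part. The real linear maps $\mathcal A$, $\mathcal A_0$ and $\mathcal B=\int_\rho^r(\mathcal A-\mathcal A_0)$ are all $O(\rho^{-1})$. Hence $y=(1-\mathcal B)z$ satisfies $y'=\mathcal A_0y+O(\rho^{-2})|y|$, and Gronwall's inequality completes the proof.
\end{proof}

Next we describe the high frequency waves. The Bessel function $K_{ik}(2e^{-s})$ is a real solution of $\cK''=(4e^{-2s}-k^2)\cK$. It and its derivative are $O(\exp(-e^{-s}))$ as $s\to-\infty$. We take a real multiple $\cK=\cK_k$ of it for which
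\begin{equation}\label{Kas}
e^{-iks}(\cK'+ik\cK)(s)=v_k+O(e^{-2s})\quad(s\to+\infty),\qquad|v_k|=1 .
\end{equation}

\begin{lemma}\label{wave}
Let $1\le\xi_*\le\xi$. Let $\beta(x)$ be smooth and supported in $\{\sin x\ge1/\xi_*\}$, with $|\beta^{(j)}|\le B\xi_*^j$ for $j\le2$. Put $w=\beta(x)\cos(\xi x)\,\cK(r-\log\xi)$. On any shell in $\{r\ge1\}$ where $\phi=0$,
\[
|(-\partial_r^2-k^2+V+\cL)w|\le cB\,(\xi_*/\xi+e^{-2r}).
\]
\end{lemma}

\begin{proof}
On such a shell $\cL=-(\partial_x^2+(d-1)\cot x\,\partial_x)/\sinh^2r$, so
\[
(V+\cL)\big(\beta\cos\xi x\big)=4\xi^2e^{-2r}\big(\beta\cos\xi x+O(B)(\xi_*/\xi+e^{-2r})\big).
\]
Now use the equation for $\cK$ and the boundedness of $e^{-2s}\cK(s)$.
\end{proof}

\begin{lemma}\label{mart}
Given $N\ge1$ and $\eta>0$, there are $J\ge1$ and real trigonometric polynomials $\Pi_{j,m}(y_1,\dots,y_{m-1})$ with $|\Pi_{j,m}|\le1$ such that the functions
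\[
P_j=\frac1N+\sum_{m=1}^J\Pi_{j,m}\cos y_m\qquad(1\le j\le N)
\]
are nonnegative, $\sum_jP_j=1$, and the mean of $1-\sum_jP_j^2$ is at most $\eta^2$.
\end{lemma}

\begin{proof}
The case $N=1$ is trivial. Otherwise start from $P_j=1/N$ and run cyclically through the pairs $i<j$. At step $m$, add $P_iP_j\cos y_m$ to $P_i$ and subtract it from $P_j$. For independent uniform $y_m$, this is a martingale in the simplex. It converges almost surely, and the expected squares of its increments are summable. So $P_iP_j\to0$ in $L^2$ for every pair. Since $1-\sum P_j^2=\sum_{i\ne j}P_iP_j$, we may stop after finitely many steps.
\end{proof}

The last lemma turns approximate solutions into exact ones.

\begin{lemma}\label{solve}
Let $\phi$ be admissible and $R\ge2R_0$. Let $F\in L^2(r<R)$ be real, zonal and supported in $\{r\ge R_0\}$. Then $(\Delta+\lambda)v=F$ has a real zonal solution in $\{r<R\}$ with
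\[
\|v\|_{L^2(r<R)}\le cR^c\|F\|_{L^2(r<R)},\qquad c=c(k,a,d).
\]
\end{lemma}

\begin{proof}
By duality, and by averaging over the rotations that preserve $x$, it is enough to prove
\begin{equation}\label{apriori}
\|u\|_{L^2(R_0<r<R)}\le cR^c\|\psi\|_{L^2(r<R)},\qquad\psi=(\Delta+\lambda)u,
\end{equation}
for real $u\in C_0^\infty(r<R)$. Let $q^2=k^2+1/r$, $E=\|Du\|^2+q^2\|u\|^2$ and $G=E-Q$. By \eqref{D2} and \eqref{Qp},
\[
G'=\int\big(2S(\nabla u,\nabla u)+u\nabla h\cdot\nabla u\big)+2\big\langle Du,\psi+(V+\tfrac1r)u\big\rangle-\frac{\|u\|^2}{r^2}.
\]
For $r\ge R_0$ we have $S\ge3/4$, $|\nabla h|\le ce^{-r/2}$, $|V|\le c/r$ and $\|u\|^2\le rE$. Hence
\[
G'\ge Q-bE-2\|Du\|\,\|\psi\|,\qquad b=\frac{c_0}r\Big(1+\frac1q\Big),
\]
where $c_0\ge1$ depends only on $a$ and $d$. Since $q\ge r^{-1/2}$, we can choose $R_0$ independently of $k$ so that $b\le1/3$. The weight $W=\exp(3\int_{R_0}^rb)$ satisfies $1\le W\le r^c$ and
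\[
(WG)'\ge W\big(bE-r\|\psi\|^2\big).
\]
Integrating over $[R_0,R]$ gives \eqref{apriori}, provided that $G(R_0)\ge-R_0\|\psi\|^2_{L^2(r<R)}$.

To check this bound, expand $f^{d/2}u$ and $f^{d/2}\psi$ in spherical harmonics on $\{r\le R_0\}$. The coefficients satisfy $w_\ell''+(k^2-\nu_\ell/\sinh^2r)w_\ell=\psi_\ell$, where $\nu_\ell$ is the eigenvalue of the harmonic plus $d(d-2)/4$. Put $G_\ell=w_\ell'^2+(k^2-\nu_\ell/\sinh^2r)w_\ell^2$. Then $G(R_0)\ge\sum G_\ell(R_0)$, because $1/R_0\ge1/(4\sinh^2R_0)$. If $\nu_\ell<0$, then $G_\ell\ge0$. If $\nu_\ell\ge0$, then $rG_\ell\to0$ as $r\to0$, and
\[
(rG_\ell)'\ge w_\ell'^2+2rw_\ell'\psi_\ell\ge-r^2\psi_\ell^2,
\]
since $2r\coth r\ge1$. Integrate and sum over $\ell$.
\end{proof}

\section{Inductive construction}

In this section a \emph{solution} is a real zonal $L^2$ solution of $\Delta u+\lambda u=0$ on the indicated ball. The following theorem is one step of the construction.

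\begin{theorem}\label{step}
Let $\lambda_1,\dots,\lambda_N\in(d^2/4,\Lambda(a))$ be distinct. There are $B\ge1$ and $R_*$ with the following property. Suppose that $R\ge R_*$ and that $\phi$ is admissible and vanishes for $r\ge R$. Let $u_j$ be a solution for $(g_\phi,\lambda_j)$ on $\{r<4R\}$, and put $m_j=\|u_j\|_{L^2(R<r<4R)}$.

Then there are $\tilde R\in[4R,BR]$, an admissible $\tilde\phi$ with $\tilde\phi-\phi$ supported in $\{4R<r<\tilde R\}$, and solutions $\tilde u_j$ for $(g_{\tilde\phi},\lambda_j)$ on $\{r<4\tilde R\}$, such that
\begin{gather}
\|\tilde u_j-u_j\|_{L^2(r<2R)}\le m_j/R,\label{s1}\\
\|\tilde u_j\|_{L^2(R<r<\tilde R)}\le Bm_j,\qquad\|\tilde u_j\|_{L^2(\tilde R<r<4\tilde R)}\le m_j/2 .\label{s2}
\end{gather}
There is also a set $X\subset\R\setminus\{0\}$ of measure at most $R^{-1/4}$ such that, on every ray, the potential $\tilde V$ of $\tilde\phi$ satisfies
\begin{equation}\label{s3}
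\Big|\int_{r_1}^{r_2}\tilde Ve^{i\nu r}dr\Big|\le R^{-1/2}\qquad(R\le r_1\le r_2\le\tilde R,\quad\nu\notin X).
\end{equation}
\end{theorem}

\begin{proof}
We use a large parameter $T$ and a small parameter $\eta<1/4$, both fixed in Step 5. Constants $c$ depend only on $a,d,\lambda_1,\dots,\lambda_N$. The symbols $O$ and $o$ refer to $R\to\infty$ and may also depend on $T$ and $\eta$.

We build $\tilde\phi$ together with approximate solutions $W_j$ in $L^2(dr\,d\omega)$. The \emph{error} of $W_j$ is $(-\partial_r^2-k_j^2+\tilde V+\tilde\cL)W_j$. We write $z_j=e^{-ik_jr}(W_j'+ik_jW_j)$ and $v_j=v_{k_j}$.

\smallskip
\emph{Step 1: removing high frequencies.}
On $R\le r<4R$, split $w_j=f^{d/2}u_j$ as $w_j^{\rm lo}+w_j^{\rm hi}$, where $w_j^{\rm lo}$ contains the spherical harmonics with eigenvalue at most $e^{6R}$. Both parts are exact solutions there. For $r\le5R/2$ we have $V+\cL-k_j^2\ge e^R$ on the remaining harmonics. Multiplying the equation by $\zeta^2w_j^{\rm hi}$, with $\zeta\in C_0^\infty(R,5R/2)$, gives
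\[
\int\zeta^2\big(\|\partial_rw_j^{\rm hi}\|^2+e^R\|w_j^{\rm hi}\|^2\big)dr\le4\int\zeta'^2\|w_j^{\rm hi}\|^2dr .
\]
Two applications show that $w_j^{\rm hi}$ and $\partial_rw_j^{\rm hi}$ have norm $O(e^{-R/2})m_j$ in $L^2(2R<r<2R+1)$. We set $W_j=w_j$ for $r\le2R$ and cut off $w_j^{\rm hi}$ on this shell. The resulting error has norm $O(e^{-R/2})m_j$.

By the Sobolev inequality, there is $\rho=c(d)R\ge R$ such that $\|b\|_{C^2}\le e^\rho\|b\|$ for every combination $b$ of the low harmonics. Let $\tilde\phi=0$ on $[R,10\rho]$. Continue $W_j=w_j^{\rm lo}$ as an exact solution up to $r=10\rho$, and put $b_j=z_j(10\rho,\cdot)$. For each low harmonic, the potential has integral $O(e^{-R})$ over $r\ge7R/2$. So the corresponding coefficient of $z_j$ is constant there, up to a relative error $o(1)$. Integrating over $[7R/2,4R]$, we get
\begin{equation}\label{bj}
\|b_j\|^2\le c\,m_j^2/R,\qquad\|b_j\|_{C^2}\le e^\rho\|b_j\| .
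\end{equation}

\smallskip
\emph{Step 2: cells.}
Divide $[0,\pi]$ into equal intervals $I$ of length between $e^{-2\rho}$ and $2e^{-2\rho}$. Let $|I|_\omega$ be the spherical measure of $\{x\in I\}$. Let $b_{j,I}$ be the value of $b_j$ at the midpoint of $I$, and put $s_{j,I}=|b_{j,I}|+\|b_j\|$. By \eqref{bj},
\begin{equation}\label{cells}
b_j=b_{j,I}+o(1)s_{j,I}\ \text{ on }I,\qquad\sum_Is_{j,I}^2|I|_\omega\le c\|b_j\|^2,\qquad s_{j,I}\le2e^\rho\|b_j\| .
\end{equation}
Choose cutoffs $0\le\zeta_I\le1$, rescaled copies of one smooth function, supported in the interior of $I$ and equal to $1$ outside a subset of relative length $\eta$. The maximum of $\sin^{d-1}x$ on $I$ is at most $c$ times its mean. Thus a subset of $I$ of relative length at most $3\eta$ has spherical measure at most $c\eta|I|_\omega$.

\smallskip
\emph{Step 3: aligning the phases.}
Since $\tanh1>\sin(\pi/4)$, the maps $\mathsf E_\alpha$ with $|\alpha|\le1$ can change the argument of a given nonzero vector by any angle in $[-\pi/4,\pi/4]$. So two such maps in succession take $b_{j,I}$ to a vector
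\[
y_{j,I}v_j,\qquad y_{j,I}\in\R,\quad|y_{j,I}|\le e^2s_{j,I}.
\]
Fix $T_0$ and $\chi\in C_0^\infty(1,T_0)$, independently of $T$ and $\eta$, with $\sigma$ large. By \eqref{alpha}, any $N$ numbers in the unit disc are then of the form $\sigma\alpha_{k_j}(\kappa)$, $1\le j\le N$, for a single profile $\kappa$ with frequencies $\pm2k_1,\dots,\pm2k_N$ and $|\kappa|\le a/2$. Hence each cell determines two pulses, which we place on $[10\rho,10T_0\rho]$ and $[10T_0\rho,\rho_1]$, where $\rho_1=10T_0^2\rho$. On the cell $I$, let $\tilde\phi$ be $\zeta_I$ times these pulses. Let $\tilde\phi=0$ on $[\rho_1,10\rho_1]$.

For all $r\ge10\rho$, let $W_j^0$ be the solution of the ray equation for $\tilde\phi$ that continues $W_j$ with the same Cauchy data. By Lemma \ref{pulse} and \eqref{cells}, for $\rho_1\le r\le10\rho_1$ its amplitude $z_j^0$ satisfies
\begin{equation}\label{aligned}
|z_j^0|\le cs_{j,I}\ \text{ on }I,\qquad z_j^0=y_{j,I}v_j+o(1)s_{j,I}\ \text{ where }\zeta_I=1 .
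\end{equation}

\smallskip
\emph{Step 4: separating the solutions.}
Take $J$, $\Pi_{j,m}$ and $P_j$ from Lemma \ref{mart}. By almost periodicity, the numbers $t$ with $|e^{ik_jt}-1|\le\eta/J$ for all $j$ form a relatively dense set. Choose
\[
\log\xi_m=\rho_1+m\sqrt R+O(1)\qquad(1\le m\le J)
\]
in this set, and put $\xi_0=e^{2\rho}$ and $p_j(x)=P_j(\xi_1x,\dots,\xi_Jx)$. For $\rho_1\le r\le10\rho_1$ define
\[
W_j^1=N\sum_Iy_{j,I}\zeta_I(x)\sum_{m=1}^J\Pi_{j,m}(\xi_1x,\dots,\xi_{m-1}x)\cos(\xi_mx)\,\cK_{k_j}(r-\log\xi_m).
\]
Cut $W_j^1$ off on $[\rho_1,\rho_1+1]$, where it is doubly exponentially small in $\sqrt R$, so that it vanishes for $r\le\rho_1$. Lemma \ref{wave}, with $\xi_*=O(\xi_{m-1})$, shows that its error on $I$ is $O(e^{-\sqrt R})s_{j,I}$. Continue $W_j^1$ by the ray equation for $r\ge10\rho_1$, and set $W_j=W_j^0+W_j^1$ for $r\ge10\rho$.

By \eqref{Kas}, at $r=10\rho_1$ the wave $\cK_{k_j}(r-\log\xi_m)$ has amplitude $\xi_m^{-ik_j}v_j+o(1)$. The choice of the $\xi_m$ shows that $W_j^1$ has amplitude $y_{j,I}\zeta_I(Np_j-1)v_j$ on $I$, up to an error at most $c\eta s_{j,I}$. Together with \eqref{aligned}, this gives at $r=10\rho_1$
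\begin{equation}\label{sep}
|z_j|\le cs_{j,I}\ \text{ on }I,\qquad|z_j-Ny_{j,I}p_jv_j|\le c\eta s_{j,I}\ \text{ where }\zeta_I=1 .
\end{equation}
The constant $c$ here does not depend on $\eta$.

Call $x\in I$ \emph{good} if $\zeta_I(x)=1$ and $\max_jp_j(x)\ge1-\eta$. A nontrivial combination of $\xi_1,\dots,\xi_J$ with bounded integer coefficients has size at least $\xi_1/2$, which is much larger than $e^{2\rho}$. So the average of $1-\sum p_j^2$ over $I$ is at most $\eta^2+o(1)$. Since $\max p_j\ge\sum p_j^2$, Chebyshev's inequality shows that the points of $I$ that are not good have relative length at most $3\eta$.

\smallskip
\emph{Step 5: decay.}
The square wave $a'\operatorname{sgn}\cos(2k_jr+\theta)$ has a Fourier coefficient of modulus $2a'/\pi$ at the frequency $2k_j$. Its Fej\'er means have mean zero and are bounded by $a'$. Recall that $a\gamma(\lambda_j)>1$. By \eqref{alpha}, we can choose $a'<a$, the phase $\theta$ and a Fej\'er mean $\kappa_j$ so that
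\[
\alpha_{k_j}(\kappa_j)=-\mu_jv_j^2,\qquad\mu_j>1/2 .
\]
Then $\mathsf E_{\sigma\alpha_{k_j}(\kappa_j)}v_j=e^{-\sigma\mu_j}v_j$. Let $\mu=\min\mu_j$ and $\tilde R=10T\rho_1$. Let $\phi_j$ be the pulse with profile $\kappa_j$ on $[10\rho_1,\tilde R]$, with a cutoff for which $\sigma\ge\log T-1$. Fix a smooth $0\le\vartheta\le1$ that equals $0$ on $[0,2/3]$ and $1$ on $[3/4,1]$. For $r\ge10\rho_1$ put
\[
\tilde\phi=\sum_I\zeta_I(x)\sum_j\vartheta(p_j(x))\,\phi_j(r).
\]
Since $\sum p_j=1$, at most one term is nonzero on each ray.

As $|\tilde V|\le c/r$, all transfer matrices across $[10\rho_1,\tilde R]$ have norm at most $cT^c$. At a good point, either $p_j\ge1-\eta$ and $\tilde\phi=\phi_j$, or else $p_j\le\eta$. In both cases \eqref{sep} and Lemma \ref{pulse} give
\[
|z_j(\tilde R)|\le c\,(T^{-\mu}+\eta T^c)\,s_{j,I}.
\]
At the other points $|z_j(\tilde R)|\le cT^cs_{j,I}$. Beyond $\tilde R$ the potential is exponentially small. Using \eqref{cells}, \eqref{bj} and $\tilde R\le cTR$, we obtain
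\[
\|W_j\|^2_{L^2(\tilde R<r<4\tilde R)}\le c\tilde R\,(T^{-2\mu}+\eta T^c)\|b_j\|^2\le c\,(T^{1-2\mu}+\eta T^{c+1})\,m_j^2 .
\]
Choose first $T$ and then $\eta$ so that the right side is at most $m_j^2/16$.

\smallskip
\emph{Step 6: correction.}
The function $\tilde\phi$ satisfies \eqref{ad1} by Lemma \ref{pulse}. The angular derivatives of order $l\le2$ of $\tilde\phi$, $\tilde\phi'$ and $\tilde\phi''$ are $O(e^{2l\rho})$ on $[10\rho,\rho_1]$ and $O(e^{2l\rho_1})$ on $[10\rho_1,\tilde R]$. So $\tilde\phi$ is admissible for large $R$.

Lemma \ref{ray}, with the constant $O(e^\rho)\|b_j\|$, applies to $W_j^0$ from $r=10\rho$ and to $W_j^1$ from $r=10\rho_1$. The function $W_j$ is $C^1$ and piecewise smooth. Its total error is therefore supported in $\{r\ge2R\}$ and has norm $O(e^{-\sqrt R/2})m_j$ in $L^2(r<4\tilde R)$. By Lemma \ref{solve}, a correction of norm $O(R^ce^{-\sqrt R/2})m_j$ turns $W_j$ into an exact solution $\tilde u_j$.

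This proves \eqref{s1} and the second bound in \eqref{s2}. The first bound in \eqref{s2} follows from Step 1, \eqref{bj}, \eqref{cells} and the estimate $|W_j|=O(s_{j,I})$ on $I$ for $10\rho\le r\le\tilde R$. Finally, all the profiles have frequencies in one finite set $\Omega\not\ni0$ that does not depend on $R$. By \eqref{osc}, its $R^{-1/3}$-neighborhood can be taken as $X$.
\end{proof}

We also need to be able to introduce a new energy.

\begin{lemma}\label{new}
Let $\lambda>d^2/4$, and let $R$ be large in terms of $\lambda$, $a$ and $d$. If $\phi$ is admissible and vanishes for $r\ge R$, there is a solution $u$ on $\{r<4R\}$ with
\[
0<\|u\|_{L^2(R<r<4R)}\le\tfrac R4\|u\|_{L^2(r<2R)}.
\]
\end{lemma}

\begin{proof}
Take the wave of Lemma \ref{wave} with a fixed $\beta\not\equiv0$ and $\xi=e^{3R/2}$, and cut it off on $[R,R+1]$. Its error is $O(e^{-R})$. Its norms over $R<r<2R$ and over $R<r<4R$ are both comparable to $\sqrt R$. Correct it by Lemma \ref{solve}.
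\end{proof}

We can now define the metric. Enlarging $A$, we may assume that $A=\{\lambda_j\}_{j\ge1}$ is infinite. Let $B_N$ and $R_*(N)$ be the constants of Theorem \ref{step} for $\lambda_1,\dots,\lambda_N$. Increase $R_*(N)$ so that $R_*(N)\ge B_N$ and Lemma \ref{new} applies to $\lambda_N$.

Start with $\phi=0$ and $R=R_*(1)$. At stage $N$, introduce $u_N$ by Lemma \ref{new}. Then apply Theorem \ref{step} to $u_1,\dots,u_N$ repeatedly, each time replacing $(R,\phi,u_j)$ by $(\tilde R,\tilde\phi,\tilde u_j)$. End the stage after $n_N$ steps, where $n_N$ is so large that $R\ge R_*(N+1)$ and
\begin{equation}\label{stage}
2^{-n_N}B_{N+1}\le2^{-N}.
\end{equation}
Number all the steps consecutively, and let $R_1<R_2<\cdots$ be their initial radii. Then $4R_i\le R_{i+1}\le R_i^2$. The functions $\phi$ stabilize on compact sets and define an admissible limit $\phi$.

\section{Absence of eigenvalues}

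\begin{theorem}\label{absence}
Let $C>0$ be nonincreasing with $C(r)\to0$. Suppose that $M_n$ has an expanding end on which $|\Kr+1|\le C(r)$ for large $r$. If $\lambda>d^2/4$ is an eigenvalue of $-\Delta$, then for some constant $c$,
\[
\int^\infty\exp\Big(-\int^r\big(\gamma C+cC^2\big)\,ds\Big)dr<\infty .
\]
\end{theorem}

\begin{proof}
Throughout, $r$ is large. Replace $C$ by a smooth average of $C(r-s)$ over $s\in[0,1]$. This changes $\int^rC$ and $\int^rC^2$ by bounded amounts, and it gives $C'\to0$ and $C'\in L^1$.

The Riccati equation reads $S'+S^2=I-\mathcal R$, where $\|\mathcal R\|\le C$. If $S\ge0$ at $r_i$ and $C(r_i)\le\epsilon<1$, then comparison gives, for $r>r_i$,
\[
\sqrt{1-\epsilon}\,\tanh\big(\sqrt{1-\epsilon}\,(r-r_i)\big)\le S\le\sqrt{1+\epsilon}\,\coth\big(\sqrt{1+\epsilon}\,(r-r_i)\big).
\]
So $S\to I$ uniformly. Consequently $\|S-I\|'\le-\|S-I\|+C$ along each ray. Let $\tau$ solve $\tau'=-\tau+C$ with the value $1$ at a large radius. Then
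\[
\|S-I\|\le\tau,\qquad C\le\tau\to0,\qquad\int^r\tau^2\le\int^rC^2+O(1).
\]
With $t=h-d=O(\tau)$ and $\varrho=\operatorname{tr}\mathcal R$, we have
\begin{equation}\label{tV}
t'+2t=-\varrho+O(\tau^2),\qquad|\varrho|\le dC,\qquad V=\tfrac12(t'+dt)+O(\tau^2)=O(\tau).
\end{equation}
Let $u$ be a real eigenfunction. Since $u\in H^1(M_n)$, the functions $\|u\|^2$, $\|u'\|^2$ and $Q$ are integrable in $r$.

\smallskip
\emph{Step 1: exponential decay is impossible.}
Let $p=u'+\frac d2u$, $E_0=\|p\|^2+k^2\|u\|^2$ and $F_0=E_0-Q$. The equation gives $p'=Lu-k^2u-\frac d2p-tu'$, and hence $E_0'=2\langle p,Lu\rangle+O(\tau E_0)$. By \eqref{Qp},
\begin{equation}\label{pLu}
2\langle p,Lu\rangle=Q'+2Q+O(\tau Q).
\end{equation}
Thus $F_0'=2Q+O(\tau)(E_0+Q)$. For any small $\epsilon>0$, it follows that $F_0'\ge Q-\epsilon F_0$ for large $r$. If $F_0>0$ at arbitrarily large radii, we conclude that
\begin{equation}\label{subexp}
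E_0(r)\ge c_\epsilon e^{-\epsilon r}\qquad\text{for every }\epsilon>0\text{ and all large }r .
\end{equation}

Suppose instead that $F_0\le0$ for all large $r$. Then $F_0'\ge Q\ge\frac12(E_0+Q)$, and so $-F_0(r)\ge\frac12\int_r^\infty(E_0+Q)$. For $H=\|u\|^2$, \eqref{D2} gives
\[
H'=2\langle u,Du\rangle,\qquad\tfrac12H''=\|Du\|^2+\|p\|^2-F_0+O(\tau H).
\]
In particular $|H'|+|H''|\le c(E_0+Q)$. Integrating from infinity, we get $H+|H'|\le-cF_0$. Where $H>0$, put $y=H'/(2H)$. By the Cauchy--Schwarz inequality, $\|Du\|^2\ge y^2H$ and $\|p\|^2\ge(y+O(\tau))^2H$. Therefore
\[
y'=\frac{H''}{2H}-2y^2\ge-\frac{F_0}H-O(\tau)(1+|y|)\ge c'>0 .
\]
By unique continuation, $H>0$ at some large radius. From there on $\log H$ is uniformly convex, so $H\to\infty$. This contradiction proves \eqref{subexp}.

\smallskip
\emph{Step 2: averaging.}
Let $Z=Du+iku$ and $E=\|Z\|^2$, which is comparable to $E_0$. By \eqref{D2}, $DZ=ikZ+Vu+Lu$. We write $\mathcal O$ for any quantity that is
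\[
O\big(\tau Q+(\tau^2+|C'|)E+\tau\sqrt E\,\|Lu\|\big).
\]
From \eqref{pLu} and $Du=p+tu/2$, we get
\[
(E-Q)'=2Q+\frac1k\im\int VZ^2+\mathcal O,\qquad\Big(\int tZ^2\Big)'=\int(t'+2ikt)Z^2+\mathcal O .
\]
Put $m=\frac{d-2ik}{4(1-ik)}$ and $\beta=\frac12-m$. Then
\[
\tfrac12(t'+dt)=\beta(t'+2ikt)+m(t'+2t),\qquad\frac{d|m|}k=\frac\pi2\gamma .
\]
By \eqref{tV},
\begin{equation}\label{avg1}
\Big(E-Q-\frac1k\im\int\beta tZ^2\Big)'\ge2Q-\frac{dC}k\int|\im(mZ^2)|+\mathcal O .
\end{equation}
The mean of $|\sin|$ is $2/\pi$. So there is a periodic $C^1$ function $\psi$ with $k\psi'(\theta)=\frac dk|\im(me^{2i\theta})|-\gamma$. The function $\Psi(Z)=|Z|^2\psi(\arg Z)$ is $C^1$ on $\mathbb C$ and homogeneous of degree two. By Euler's identity, $(\int\Psi(Z))'=\int d\Psi_Z(DZ)$. Hence
\begin{equation}\label{avg2}
\Big(C\int\Psi(Z)\Big)'=\frac{dC}k\int|\im(mZ^2)|-\gamma CE+\mathcal O .
\end{equation}
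Define
\[
G=E-\frac1k\im\int\beta tZ^2+C\int\Psi(Z)=(1+O(\tau))E .
\]
Adding \eqref{avg1} and \eqref{avg2}, we obtain
\begin{equation}\label{GQ}
(G-Q)'\ge2Q-\gamma CE+\mathcal O .
\end{equation}

\smallskip
\emph{Step 3: absorbing $\|Lu\|$.}
Let $P=\langle u',Lu\rangle=\int\nabla u\cdot\nabla u'$ and $Y=\|\nabla u'\|^2$, so that $|P|\le\sqrt{QY}$. Since $S$ is bounded, $P'=Y+\langle u'',Lu\rangle+O(\sqrt{QY})$. By the equation,
\[
\langle u'',Lu\rangle=\|Lu\|^2-\lambda Q-dP-\langle tu',Lu\rangle .
\]
Thus $P'\ge\frac12(Y+\|Lu\|^2)-c_1(Q+\tau^2E)$ for some $c_1>0$. Set $\delta=1/(2c_1)$ and $F=G-Q+\delta P$. The term $\frac\delta2\|Lu\|^2$ absorbs the term $\tau\sqrt E\|Lu\|$ in \eqref{GQ}, at the cost of $O(\tau^2E)$. This gives
\[
F'\ge Q+\tfrac\delta2Y-bG,\qquad b=\gamma C+c(\tau^2+|C'|)\to0 .
\]
Since $|G-F|\le c(Q+Y)$, there is $c_2>0$ such that, for large $r$,
\begin{equation}\label{Fp}
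F'\ge c_2(Q+Y)-bF .
\end{equation}

Suppose that $F\le0$ for all large $r$. Then $G+|F|=G-F\le c(Q+Y)$, and so $F'\ge c_3(E+|F|)$ with $c_3>0$. It follows that $|F|$ and $\int_r^\infty E$ decay exponentially, contrary to \eqref{subexp}.

Hence $F>0$ at some large radius, and \eqref{Fp} gives $F\ge c'\exp(-\int^rb)$ from there on, with $c'>0$. On the other hand, $G$ and $Q$ are integrable, and $2P=Q'+O(Q)$ by \eqref{Qp}. So $\int^RF$ stays bounded along a sequence $R\to\infty$. Therefore $\exp(-\int^rb)$ is integrable, which proves the theorem.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{allhyp}}

\begin{proof}[Proof of Theorem \ref{main}]
For part (2), apply Theorem \ref{absence} with $C=a/r$. It gives $a\gamma(\lambda)>1$, that is, $\lambda<\Lambda(a)$. For part (1), take the metric $g_\phi$ constructed in Section 3. It satisfies the curvature bound by \eqref{ad1}.

\smallskip
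\emph{Eigenvalues.}
Fix $j$. Let $u^{(i)}$, $i\ge i_0$, be the solution for $\lambda_j$ at the beginning of step $i$, and let $m^{(i)}$ be its norm over $R_i<r<4R_i$. Then $m^{(i+1)}\le m^{(i)}/2$. By \eqref{s1}, the $u^{(i)}$ converge locally in $L^2$ to a solution $u$ of $\Delta u+\lambda_ju=0$ on $\R^n$. By Lemma \ref{new},
\[
\|u-u^{(i_0)}\|_{L^2(r<2R_{i_0})}\le2m^{(i_0)}/R_{i_0}\le\tfrac12\|u^{(i_0)}\|_{L^2(r<2R_{i_0})},
\]
so $u\ne0$. If step $i$ belongs to stage $N$, then \eqref{s1} and \eqref{s2} give
\[
\|u\|_{L^2(R_i<r<R_{i+1})}\le2B_Nm^{(i)}.
\]
For $N\ge j$, the sum of these bounds over stage $N+1$ is at most $4\cdot2^{-N}m^{(i_0)}$, by \eqref{stage}. Thus $u\in L^2$. Since $\Delta$ is essentially self-adjoint on $C_0^\infty$, $\lambda_j$ is an eigenvalue.

\smallskip
\emph{Absolutely continuous spectrum.}
Let $H$ denote $-\Delta$ acting on $L^2(dr\,d\omega)$. Since $V\to0$ and $\cL\ge0$, we have $\sigma_{\rm ess}(H)\subset[d^2/4,\infty)$. It remains to show that $H$ has absolutely continuous spectrum in every interval of this half-line. We adapt the one-dimensional principle that bounded solutions imply absolute continuity; see \cite{Si2}.

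Let $X_i$ be the exceptional set of step $i$. By the Borel--Cantelli lemma, for almost every $k$ we have $2k\notin X_i$ for all large $i$. Fix such a $k$ and write \eqref{zeq} as $z'=\mathcal Az$. On $[R_i,R_{i+1}]$ we have $\|\mathcal A\|\le c/r$, and $\mathcal B=\int_{R_i}^r\mathcal A$ is $O(R_i^{-1/2})$ by \eqref{s3}. Since $((1-\mathcal B)z)'=-\mathcal{BA}z$, the amplitude grows on this interval by at most a factor $1+O(R_i^{-1/2}\log R_i)$. So the transfer matrices of the ray equation are bounded, uniformly in $r$ and $x$.

For any $k>0$, let $U_k$ be the solution of the ray equation with data $(1,ik)$ at $R_0$, multiplied by a fixed cutoff that vanishes for $r\le R_0$ and equals $1$ for $r\ge R_0+1$. Put $F_k=(H-\lambda)U_k$. By Lemma \ref{ray}, $F_k$ and $\partial_kF_k$ are $O(e^{-r})$, locally uniformly in $k$. In the rest of this proof, norms and inner products are those of $L^2(dr\,d\omega)$. Since $\im(\bar U_kU_k')=k$ for large $r$ and $\cL$ is symmetric on each sphere, integration by parts gives
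\[
|\im\langle U_k,F_k\rangle|=k\,|S^d| .
\]

Now let $k$ be one of the values with bounded transfer matrices. Let $\Phi=\chi(\epsilon r)U_k$, where $\chi\in C_0^\infty(\R)$ equals $1$ near $0$. Then
\[
(H-\lambda-i\epsilon)\Phi=F_k+\mathcal E,\qquad\|\mathcal E\|=O(\sqrt\epsilon).
\]
Put $y_\epsilon=\sqrt\epsilon\,\|(H-\lambda\pm i\epsilon)^{-1}F_k\|$, which does not depend on the sign. Applying the resolvent and pairing with $F_k$, we get $|\im\langle\Phi,F_k\rangle|\le y_\epsilon^2+O(y_\epsilon)$. The left side tends to $k|S^d|$. Hence $\liminf_{\epsilon\to0}y_\epsilon>0$ for almost every $k$.

Let $\mu_F$ denote the spectral measure of a vector $F$. For $k\in[k_1,k_2]\subset(0,\infty)$, the Cauchy--Schwarz inequality gives $\mu_{F_k}\le c\mu$, where
\[
\mu=\mu_{F_{k_1}}+\int_{k_1}^{k_2}\mu_{\partial_sF_s}\,ds
\]
is a finite measure. So $y_\epsilon^2$ is at most a constant times the Poisson integral of $\mu$ at $\lambda+i\epsilon$. If $H$ had purely singular spectrum in the corresponding energy interval, then $\mu$ would be singular there. By Fatou's theorem, $y_\epsilon$ would then tend to $0$ for almost every $k\in[k_1,k_2]$. This contradiction proves \eqref{spec}.
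\end{proof}

\begin{proof}[Proof of Theorem \ref{allhyp}]
Suppose that \eqref{crit} fails, so that $\int_1^{r_i}C\le\alpha\log r_i$ for some $\alpha$ and some sequence $r_i\to\infty$. If $\alpha\gamma(\lambda)<1$, then
\[
\int_1^{r_i}\exp\Big(-\gamma\int_1^rC\Big)dr\ge(r_i-1)\,r_i^{-\alpha\gamma}\to\infty .
\]
Since $C\in L^2$, Theorem \ref{absence} shows that $\lambda$ is not an eigenvalue. So no unbounded set is $C$-embeddable.

Now assume \eqref{crit}, and let $A=\{\lambda_j\}_{j\ge1}$ with distinct $\lambda_j$. We use a metric $g_\phi$ with $\phi=\phi(r)$. Let $u_j$ be the regular radial solution for $\lambda_j$, and define Pr\"ufer variables by
\[
f^{d/2}\big(u_j'+\tfrac d2u_j+ik_ju_j\big)=\rho_je^{i\theta_j}.
\]
With $t=d(\coth r-1+\phi')$ and $G_j(\theta)=\frac d{4k_j}\sin2\theta-\frac12\cos2\theta$, they satisfy
\[
(\log\rho_j)'=t\,G_j(\theta_j),\qquad\theta_j'=k_j+\frac t2\Big(\sin2\theta_j-\frac d{k_j}\sin^2\theta_j\Big).
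\]
Let $C_1(r)$ be a smooth average of $C(r+s)$ over $s\in[0,1]$. It is nonincreasing, with $C(r+1)\le C_1\le C$ and $|C_1'|\le cC$. Let $0\le\chi\le1$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Set $\phi=0$ on $[0,1]$ and
\[
\phi'=-C_1(r)\sum_i\epsilon_i\,\chi(r-i)\,G_i(\theta_i)\qquad(r\ge1).
\]
On each bounded interval the sum is finite. So this is a smooth system of ordinary differential equations, which determines $\phi$ and the $\theta_j$. We choose $\epsilon_i>0$ so small that $\sum\epsilon_i\|G_i\|_\infty<\infty$, $|\phi'|\le1/2$ and $|\phi'|+|\phi''|\le C/10$. The end is then expanding, and $|\Kr+1|\le C$ by \eqref{curv}.

Since $\theta_j'=k_j+O(C+e^{-2r})$ and $C\in L^2$, integration by parts shows that $\int_1^rC_1e^{2\sqrt{-1}(\theta_i\pm\theta_j)}$ is bounded whenever $k_i\pm k_j\ne0$. By dominated convergence in the sum over $i$,
\[
\lim_{r\to\infty}\frac{\log\rho_j(r)}{\int_1^rC_1}=-\frac{d\,\epsilon_j}\pi\int_0^\pi G_j^2\,d\theta<0 .
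\]
By \eqref{crit}, $\rho_j$ decays faster than every power of $r$, so $u_j\in L^2$.

Finally, $V\to0$ and $V\in L^2(1,\infty)$. By the theorem of Deift and Killip \cite{DK}, a half-line Schr\"odinger operator with an $L^2$ potential has absolutely continuous spectrum $[0,\infty)$. Applied to the radial functions, after decoupling at $r=1$, this gives \eqref{spec}.
\end{proof}

\section{Proof of Theorem \ref{flat}}\label{secflat}

In this section $S=f'/f$, so that $\Kr=-S'-S^2$, and $V=\frac d2S'+\frac{d^2}4S^2$.

\begin{proof}[Proof that (2) implies (1)]
We may replace $C$ by $\min(C,r^{-2})$. This clearly preserves (2) if $r^2C$ is bounded. If $r^2C$ is unbounded, then by monotonicity the minimum equals $r^{-2}$ on intervals $[R,HR]$ with $R$ and $H$ arbitrarily large, and (2) again holds.

Fix a nonzero $\beta\ge0$ in $C_0^\infty(1,2)$. For all sufficiently small $\epsilon\ge0$, the bump $S=\pm\epsilon2^iC(2^{i+2})\beta(r/2^i)$ satisfies $|S'|+S^2\le C(r)$. This remains true if it is translated to the right by at most $2^i$. Such a bump can change $\log f$ by any amount up to $c\,4^iC(2^{i+2})$, for a fixed $c>0$. So (2) has the following consequence. Given a finite list of heights, there are arbitrarily large $R$ such that bumps in $[R,e^R/2]$ move $f$ monotonically from each height to the next, with a pause at each.

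We may assume that $A=\{\lambda_j\}_{j\ge1}$ is infinite. We look for eigenfunctions $h_j(r)\omega_1$, where $\omega_1$ is a first spherical harmonic and $h_j$ is the regular solution of
\[
(f^dh')'+f^d(\lambda_j-d/f^2)h=0 .
\]
Put $\ell_j=\sqrt{d/\lambda_j}$, and choose $\epsilon_N\in(0,1)$ with $d/\epsilon_N^2\ge100+\max_{j\le N+1}\lambda_j$. We use windows $J_N=[R_N,e^{R_N}]$ with $R_{N+1}\ge2e^{R_N}$. Let $f=r$ near $0$, $f=\epsilon_0$ on $[1,R_1]$, and $f=\epsilon_N$ between $J_N$ and $J_{N+1}$.

For $i\le N$, fix a height $F_i>\ell_i$ that lies below all the larger numbers among $\ell_1,\dots,\ell_N$. In $J_N$, let $f$ rise from $\epsilon_{N-1}$ to $\max F_i$ and then fall to $\epsilon_N$, pausing at each $F_i$. For $j\le N$, let $[b_{j,N},a_{j,N}]$ be the part of $J_N$ on which $f\ge\ell_j$.

\smallskip
\emph{Adjusting the pauses.}
Lengthen the pause at $F_i$ in $J_N$ by $t_i\ge0$, and shorten the following cylinder by $\sum t_i$. We claim that $t$ can be chosen so that
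\begin{equation}\label{zeros}
h_j(b_{j,N+1})=0\qquad(j\le N).
\end{equation}
Let $\theta_j$ be the continuous argument of $h_j'+ih_j$. Transport of this angle across any interval is increasing and commutes with translation by $\pi$. So it preserves differences of angles up to an error less than $\pi$. Lengthening a pause by $t_i$ advances the angle at its end by $\Gamma_{ji}t_i$, up to an error at most $2\pi$, where $\Gamma_{ji}=(\lambda_j-d/F_i^2)_+^{1/2}$. Shortening the cylinder changes the angle by less than $\pi$. Hence
\[
\big(\theta_j(b_{j,N+1})\big)_{j\le N}=\Theta+\Gamma t+e(t),
\]
where $\Theta$ is constant and $e$ is continuous with $|e|_\infty\le3\pi(N+1)$.

After ordering the $\ell_j$, the matrix $\Gamma$ is triangular with positive diagonal. Choose $\Theta^*\in(\pi\Z)^N$ within $\pi$ of $\Theta+\Gamma(L_N,\dots,L_N)$ in each coordinate. If $L_N$ is large, depending only on $N$ and $\Gamma$, then $t\mapsto\Gamma^{-1}(\Theta^*-\Theta-e(t))$ maps $[0,2L_N]^N$ into itself. Brouwer's theorem gives a fixed point, and \eqref{zeros} follows. We take $R_N\ge2NL_N$, so that the translated bumps stay in $J_N$ and satisfy the curvature bound. The adjustments are made for $N=1,2,\dots$ in turn, and later ones do not affect \eqref{zeros}.

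\smallskip
\emph{Decay.}
Let $Z=h_j^2+h_j'^2$ and $P=\lambda_j-d/f^2$. For $N\ge j$ we have $P\le0$ on $[a_{j,N},b_{j,N+1}]$. By \eqref{zeros}, $h_jh_j'\le0$ there, and $|h_j|$ and $|f^dh_j'|$ are nonincreasing. On the cylinder between $J_N$ and $J_{N+1}$ we have $P\le-100$, so
\begin{equation}\label{cyl}
Z(r)\le4e^{-20(r-r')}Z(r')\qquad(r'\le r).
\end{equation}
On $[b_{j,N},a_{j,N}]$, the function $P\ge0$ first increases and then decreases. With $\delta=e^{-2R_N}$, the energy $E=h_j'^2+(P+\delta)h_j^2$ satisfies
\[
|E'|/E\le2d|S|+\sqrt\delta+|P'|/(P+\delta).
\]
Combining these facts, for $N>j$ we get $\sup_{J_N}Z\le c_Ne^{6R_N}Z(R_N)$. Here $c_N$ depends only on $d$, the heights and $\lambda_1,\dots,\lambda_N$.

Choose $R_N$ so large that $4c_N$ and $\max_{J_N}f^d$ are at most $e^{R_N}$. The cylinder preceding $J_N$ has length at least $R_N/2$, so \eqref{cyl} gives
\[
\sup_{J_N}Z\le e^{-3R_N}\sup_{J_{N-1}}Z .
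\]
Together with \eqref{cyl}, this yields $\int_0^\infty f^dh_j^2\,dr<\infty$. Thus every $\lambda_j$ is an eigenvalue. Since $V=O(r^{-2})$, the radial functions give $\sigma_{\rm ac}(-\Delta)=[0,\infty)$.
\end{proof}

\begin{proof}[Proof that (1) implies (2)]
Suppose that (2) fails and that $|\Kr|\le C$ for large $r$. By monotonicity $C=O(r^{-2})$. So $\Gamma(r)=\int_r^\infty C$ is $O(1/r)$, and integration by parts gives $\int_R^{e^R}\Gamma=O(1)$.

For large $r$ we have $(S+\Gamma)'\le-S^2$. If $S+\Gamma$ were negative at some point, it would reach $-\infty$ at a finite radius. Hence $S\ge-\Gamma$. It follows that, near infinity, $S$ is bounded, $S\in L^2$, $V\in L^1$, and $f\ge r^{-c}$.

A positive eigenvalue $\lambda$ gives a nonzero solution of
\[
w''+(\lambda-\mu/f^2)w=Vw,\qquad w,w'\in L^2(1,\infty),
\]
where $\mu$ is an eigenvalue of $-\Delta_{S^d}$. Since $V\in L^1$, we cannot have $\mu=0$, so $\mu\ge d$. If $f$ is bounded, this forces $\lambda\ge d/\sup f^2$.

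If $f$ is unbounded, choose $r_i\to\infty$ with $f(r_i)\to\infty$, and let $I_i=[r_i,\exp\exp r_i]$. The negative part of $S$ has bounded integral over $I_i$. So for large $i$, the function $P=\lambda-\mu/f^2$ lies in $[\lambda/2,\lambda]$ on $I_i$ and has uniformly bounded variation there. Consequently $w'^2+Pw^2$ is comparable, throughout $I_i$, to its value at $r_i$. Since $f\ge r^{-c}$, Gronwall's inequality shows that this value is at least $\exp(-r_i^{c'})$ for some $c'$. Thus $\int_{I_i}(w^2+w'^2)\,dr\to\infty$, a contradiction.

In either case the set $\{1/j:j\ge1\}$ is not contained in $\sigma_{\rm p}(-\Delta)$.
\end{proof}

\end{document}
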